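\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\LL}{\mathbb L}
\newcommand{\Aff}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\al}{\widetilde\alpha}
\newcommand{\ee}{\mathbf e}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title{Log resolutions computing the minimal exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
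We consider complete intersections whose equations are general members of ideals generated by products of non-units. We give a valuative formula for their minimal exponents, without assuming that the singularities are isolated or that the ideals are monomial. For hypersurfaces of this kind, Lichtin's lower bound is attained on a log resolution. If the ideal is a sum of powers, the minimal exponent also gives the largest non-trivial pole of the motivic zeta function, and so it appears on every log resolution. We do not settle these questions for an arbitrary hypersurface.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a nonzero regular function on a smooth complex variety $X$ of dimension $n$, vanishing at a point $P$. The minimal exponent $\al_P(f)$ is the negative of the largest root of $b(s)/(s+1)$, where $b$ is the Bernstein--Sato polynomial of $f$ at $P$. It refines the log canonical threshold, since $\lct_P(f)=\min\{1,\al_P(f)\}$. The threshold can be read from the numerical data of any log resolution. For the minimal exponent, the known description in terms of a resolution is cohomological \cite{CM}.

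Assume that $f$ is reduced. By a log resolution of $f$ we mean a projective morphism $\pi:Y\to X$ from a smooth variety, which is an isomorphism over $\{f\neq0\}$, and such that
\[
\Div(f\circ\pi)=\widetilde Z+\sum_iN_iE_i
\]
has simple normal crossing support, the strict transform $\widetilde Z$ being smooth. We write $K_{Y/X}=\sum_i(\nu_i-1)E_i$. Lichtin's bound, in the form proved by Musta\c t\u a and Popa \cite[Cor.\,D]{MP}, is
\begin{equation}\label{eq:Lichtin}
\al_P(f)\geq\gamma_P(\pi):=\min\{\nu_i/N_i\mid P\in\pi(E_i)\}.
\end{equation}
Lichtin \cite{Li} asked whether equality holds. Koll\'ar \cite[\S10]{Ko} observed that $\gamma_P(\pi)$ depends on $\pi$: blowing up $E_i\cap\widetilde Z$ creates the ratio $(\nu_i+1)/(N_i+1)$. Two questions remain at a singular point.
\begin{enumerate}
\item[(Q1)] Is \eqref{eq:Lichtin} an equality for \emph{some} log resolution?
\item[(Q2)] Is $\al_P(f)$ one of the ratios $\nu_i/N_i$ on \emph{every} log resolution?
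\end{enumerate}
The second is tied to the expectation that $-\al_P(f)$ is the largest non-trivial pole of the zeta functions of $f$ (cf.\ \cite{CN}).

Answering them requires upper bounds for the minimal exponent. Such bounds are known from weights in a coordinate system \cite[Prop.\,2.1]{CDM}. Exact formulas are known for Newton non-degenerate isolated singularities (cf.\ \cite{Va} and the references in \cite[\S3]{Mu26}), and for functions $\sum y_if_i(x)$ which are linear in a set of variables \cite{Mu22}. For the minimal exponent $\al_P(Z)$ of a complete intersection, introduced in \cite{CDMO}, the case of cones is treated in \cite{CDM}, and the semi-quasihomogeneous and Khovanskii non-degenerate cases in \cite{Lee}.

We work with a class of ideals whose definition involves no coordinates.

\begin{defi}
A nonzero ideal $\fc\subset\cO_X$ is \emph{decomposable at $P$} if its stalk at $P$ has the same integral closure as an ideal generated by products $g_1h_1,\dots,g_lh_l$, with all $g_i,h_i$ in the maximal ideal $\fm_P$.
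\end{defi}

Examples are the monomial ideals contained in $\fm_P^2$, and all ideals $\sum_j\fa_j\fb_j$ with $\fa_j,\fb_j\subset\fm_P$ arbitrary nonzero ideals. A \emph{general member} of an ideal is a general $\CC$-linear combination of a fixed finite set of generators on an affine neighbourhood of $P$. We denote by $\Val_P$ the set of positive rational multiples of valuations $\ord_E$, where $E$ is a prime divisor over $X$ with centre $P$, and by $A(v)$ the log discrepancy of $v$.

\begin{thm}\label{thm:ci}
Let $\fc_1,\dots,\fc_r$ be decomposable at $P$ and let $f_1,\dots,f_r$ be general members of these ideals. Assume that they define a subscheme $Z$ of codimension $r$ at $P$. Then
\[
\al_P(Z)=\inf_{v\in\Val_P}\ \min_{1\leq k\leq r}\ \frac{A(v)+\sum_{i=1}^r\max\{0,\,v(\fc_k)-v(\fc_i)\}}{v(\fc_k)}.
\]
\end{thm}

For instance, let $\fa\subset\fm_P$ be any nonzero ideal and let $\fc_i=\fa^{d_i}$, with $2\leq d_1\leq\dots\leq d_r$. The formula becomes
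\[
\al_P(Z)=\min_k\Bigl\{k+\frac{\lct_P(\fa)-d_1-\dots-d_k}{d_k}\Bigr\}.
\]
For $\fa=\fm_P$, this is the expression found in \cite{CDM}.

For hypersurfaces, the generality assumption can be made explicit. A log resolution $\pi$ of an ideal $\fc$, with $\fc\cO_Y=\cO_Y(-D)$, is always assumed to be projective and an isomorphism away from the zero set $V(\fc)$. We say that $f\in\fc$ is \emph{transverse on $\pi$} if $\Div(f\circ\pi)=D+\widetilde Z$, where $\widetilde Z$ is smooth and $D_{\mathrm{red}}+\widetilde Z$ is a reduced simple normal crossing divisor. By Bertini's theorem, general members are transverse.

\begin{thm}\label{thm:res}
Let $\fc$ be decomposable at $P$, with $V(\fc)$ of codimension at least two. Let $f\in\fc$ be transverse on a log resolution $\pi$ of $\fc$.
\begin{enumerate}
\item The morphism $\pi$ is a log resolution of $f$, and $\al_P(f)=\gamma_P(\pi)=\lct_P(\fc)$.
\item Assume that $\fc=\sum_j\fa_j^{d_j}$, with $\fa_j\subset\fm_P$ and $d_j\geq2$. Then $-\al_P(f)$ is the largest real part of a non-trivial pole of the motivic zeta function of $f$ at $P$, in the sense of Section~\ref{subsec:zeta}. Moreover, every log resolution of $f$ has an exceptional divisor $E_i$, whose image contains $P$, with $\nu_i/N_i=\al_P(f)$.
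\end{enumerate}
\end{thm}

This falls short of a complete answer to (Q1) and (Q2). Every singular germ belongs to a decomposable ideal, but we do not show that it is a transverse member of one. For an arbitrary member we obtain only the inequality $\al_P(f)\leq\lct_P(\fc)$ (Corollary~\ref{cor:upper}). The closest earlier work on this inequality is \cite{Mu26}. There it is asked for ideals $\fc=\fm_P\fa$, following a question of D.~Kim, and the weaker bound $\al_P(f)\leq\lct_P(\fa)$ is proved.

\subsubsection*{Organization of the paper}
Section~\ref{sec:osc} recalls the properties of the minimal exponent that we use, including the decay of oscillating integrals. Section~\ref{sec:upper} contains the upper bound. We deform $f$ so that its oscillating integral is bounded below by a volume, and we control the deformation by applying the Thom--Sebastiani formula to the square modulus of this integral. Theorem~\ref{thm:ci} is proved in Section~\ref{sec:ci}, and Theorem~\ref{thm:res} in Section~\ref{sec:arcs}.

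\section{Minimal exponents and oscillating integrals}\label{sec:osc}

\subsection{A review of minimal exponents}
We shrink $X$ around $P$ whenever convenient. Recall that $\lct_P(\fc)=\inf_{v\in\Val_P}A(v)/v(\fc)$ for a nonzero ideal $\fc\subset\fm_P$. Besides \eqref{eq:Lichtin}, we use the following facts.
\begin{enumerate}
\item[(M1)] If $H\subset X$ is a smooth subvariety through $P$ on which $f$ is not identically zero, then $\al_P(f|_H)\leq\al_P(f)$ \cite[Th.\,E(1)]{MP}.
\item[(M2)] For functions in separate variables, $\al_{(P,P')}(f+f')=\al_P(f)+\al_{P'}(f')$ (\cite{Sa}, cf.\ \cite[\S6]{MP}).
\item[(M3)] If $f_1,\dots,f_r$ define $Z$ of codimension $r$ at $P$, and $g=\sum_iy_if_i$ on $X\times\Aff^r$, then
\[
\al_P(Z)=\min_{y\neq0}\al_{(P,y)}(g).
\]
\end{enumerate}
The last is the local form of \cite[Th.\,1.1]{CDMO}, which identifies $\al(Z)$ with the minimal exponent of $g$ on $X\times(\Aff^r\smallsetminus\{0\})$. Indeed, the local exponent of $g$ takes finitely many values, and its sublevel sets are closed and stable under scaling of $y$. Their images in $X$ are therefore closed, and we can remove those not containing $P$.

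\subsection{Decay of oscillating integrals}
We set $\ee(z)=\exp(z-\bar z)$. Integrals are taken for the Lebesgue measure in complex coordinates. The next lemma is an averaged form of a classical estimate. Its proof rests on the microlocal functional equation of Saito \cite{Sa}, which we rederive in the form needed.

\begin{lemma}\label{lem:decay}
Let $G$ be a nonzero regular function on a smooth variety, vanishing at a point $Q$. There is a coordinate neighbourhood $\Omega$ of $Q$ such that, for all $\Phi\in C_c^\infty(\Omega)$, $w\in C_c^\infty(0,\infty)$ and $\beta<\al_Q(G)$, the function
\[
J_{\Phi,w}(R)=\int_\CC w(|\tau|^2/R)\Bigl(\int_\Omega\ee(\tau G)\,\Phi\Bigr)\frac{d\tau}{|\tau|^2}
\]
is $O(R^{-\beta})$ as $R\to\infty$.
\end{lemma}

\begin{proof}
Choose $\Omega$ on which the local Bernstein relation
\[
(s+1)\,\tilde b(s)\,G^s=B(s)\,G^{s+1}
\]
holds, where $B(s)$ is a differential operator depending polynomially on $s$. The roots of $\tilde b$ are rational and at most $-\al_Q(G)$. With $\theta=\tau\partial_\tau$, we have
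\begin{equation}\label{eq:micro}
\tilde b(\theta)\,e^{\tau G}=B(\theta)\bigl(\tau^{-1}e^{\tau G}\bigr).
\end{equation}
To see this, compare the coefficients of $\tau^k$ for $k\geq-1$, using the Bernstein relation at $s=k$. For $k\geq0$ both equal $\tilde b(k)G^k/k!$, and for $k=-1$ both vanish because $B(-1)\cdot1=0$.

Replace $\tau$ by $-\tau$ in \eqref{eq:micro}, conjugate, and multiply the result by \eqref{eq:micro}. This gives
\[
\tilde b(\theta)\,\tilde b(\bar\theta)\,\ee(\tau G)=-B(\theta)\,\overline B(\bar\theta)\bigl(|\tau|^{-2}\ee(\tau G)\bigr).
\]
The operators $\theta$ and $\bar\theta$ have transposes $-\theta$ and $-\bar\theta$ for the measure $d\tau/|\tau|^2$, and both act on $w(|\tau|^2/R)$ as $-R\partial_R$. Integrating by parts in all variables, we obtain
\[
\tilde b(R\partial_R)^2J_{\Phi,w}=R^{-1}\sum_iJ_{\Phi_i,w_i}
\]
for finitely many test functions $\Phi_i,w_i$ of the same kind.

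If $(R\partial_R+a)u=O(R^{-\beta})$ and $\beta<a$, then $u=O(R^{-\beta})$. Hence, if all the $J_{\Phi,w}$ are $O(R^{-\beta})$, they are all $O(R^{-\beta'})$ for every $\beta'<\al_Q(G)$ with $\beta'\leq\beta+1$. They are bounded, so we conclude by iterating from $\beta=0$.
\end{proof}

\section{An upper bound for the minimal exponent}\label{sec:upper}

\subsection{Functions dominated by powers}

\begin{prop}\label{prop:upper}
Let $f$ and $h_1,\dots,h_l$ be nonzero elements of $\fm_P$. Let $p_1,\dots,p_l$ be real numbers greater than $1$, and assume that
\[
|f|\leq C\max_j|h_j|^{p_j}
\]
near $P$. Then, for every $v\in\Val_P$,
\[
\al_P(f)\leq\frac{A(v)}{\min_jp_j\,v(h_j)}.
\]
\end{prop}

\begin{proof}
We may assume that $v=\ord_E$. Choose rational numbers $w_j$ with $1/p_j<w_j<1$, and set $\kappa=\min_jv(h_j)/w_j$. Letting $w_j$ tend to $1/p_j$, it suffices to prove $\al_P(f)\leq A(v)/\kappa$.

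Fix $\delta>0$ such that $p_j(w_j-\delta)>1$ for all $j$. Fix also an integer $m\geq1$ such that the numbers $a_j=m(1-w_j)$ are integers. They are positive. Below, $c$ denotes positive constants independent of the large parameter $\lambda$.

\subsubsection*{Step 1: The deformation}
On $X\times\Aff^l\times\Aff^1$, we consider
\[
F(x,\xi,t)=f(x)+\sum_jt^{a_j}\xi_jh_j(x).
\]
Let $\varphi\geq0$ be a test function on $X$ equal to $1$ near $P$. Let $\chi=\chi_0*\chi_0$, where $\chi_0\geq0$ is a nonzero even test function on $\CC$. Then
\[
\widehat\chi(z)=\int_\CC\ee(z\xi)\,\chi(\xi)\,d\xi
\]
is nonnegative and rapidly decreasing, and $\widehat\chi(0)>0$. We set
\begin{equation}\label{eq:I}
\begin{split}
I(\tau,t)&=\int\ee(\tau F)\,\varphi(x)\prod_j\chi(\xi_j)\,dx\,d\xi\\
&=\int\ee(\tau f(x))\,\varphi(x)\prod_j\widehat\chi\bigl(\tau t^{a_j}h_j(x)\bigr)\,dx.
\end{split}
\end{equation}
Let $S_\lambda\subset\CC^2$ be the set where $\lambda\leq|\tau|\leq2\lambda$ and $\lambda^{-1/m}\leq|t|\leq2\lambda^{-1/m}$.

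\subsubsection*{Step 2: An estimate from above}
Consider
\[
G=F(x,\xi,t)-F(x',\xi',t)
\]
at the point $Q$ given by $x=x'=P$ and $\xi=\xi'=0$, $t=0$. Its restriction to $\{\xi=\xi'=0,\ t=0\}$ is $f(x)-f(x')$. Hence $\al_Q(G)\geq2\al_P(f)$, by (M1) and (M2).

Let $\psi\geq0$ be a test function on $\CC$ equal to $1$ near $0$. We choose the supports of $\varphi,\chi,\psi$ so small that Lemma~\ref{lem:decay} applies to $G$ and to
\[
\Phi=\varphi(x)\,\varphi(x')\,\psi(t)\prod_j\chi(\xi_j)\chi(\xi'_j).
\]
We have $\int\ee(\tau G)\Phi=\int|I(\tau,t)|^2\psi(t)\,dt$. Take $w\geq0$ equal to $1$ on $[1,4]$, and $R=\lambda^2$. Since the integrand is nonnegative, we may restrict the integration to $S_\lambda$. Thus, for every $\beta<\al_P(f)$,
\begin{equation}\label{eq:above}
\int_{S_\lambda}|I(\tau,t)|^2\,\frac{d\tau\,dt}{|\tau|^2}=O(\lambda^{-4\beta}).
\end{equation}

\subsubsection*{Step 3: An estimate from below}
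On $S_\lambda$ we have $\lambda^{w_j}\leq|\tau t^{a_j}|\leq2^{a_j+1}\lambda^{w_j}$. Let
\[
U_\lambda=\{x\in\operatorname{supp}\varphi\mid |h_j(x)|\leq\lambda^{\delta-w_j}\text{ for all }j\}.
\]
Outside $U_\lambda$, one of the arguments of $\widehat\chi$ in \eqref{eq:I} has modulus at least $\lambda^\delta$. This part of the integral is therefore $O(\lambda^{-M})$ for every $M$, uniformly on $S_\lambda$. On $U_\lambda$, the hypothesis gives
\[
|\tau f|\leq2C\max_j\lambda^{1-p_j(w_j-\delta)},
\]
which tends to $0$. So $\operatorname{Re}\ee(\tau f)\geq1/2$ on $U_\lambda$ for large $\lambda$.

Choose $\epsilon>0$ such that $\widehat\chi(z)\geq\widehat\chi(0)/2$ whenever $|z|\leq\epsilon\max_j2^{a_j+1}$. Let $W_\lambda$ be the set where $\varphi=1$ and $|h_j|\leq\epsilon\lambda^{-w_j}$ for all $j$. It is contained in $U_\lambda$ for large $\lambda$. Since $\widehat\chi\geq0$, we get
\[
\operatorname{Re}I(\tau,t)\geq c\operatorname{vol}(W_\lambda)-O(\lambda^{-M})\quad\text{on }S_\lambda.
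\]

Let $\pi:Y\to X$ be a smooth birational model containing $E$. Take a small closed polydisc around a general point of $E$, in which $E=\{u=0\}$. On it, $|h_j\circ\pi|=O(|u|^{v(h_j)})$, the Jacobian of $\pi$ is a unit times $u^{A(v)-1}$, and $\pi$ is injective off $E$. As $\pi(E)=P$ and $v(h_j)\geq\kappa w_j$, the region $|u|\leq c\lambda^{-1/\kappa}$ maps into $W_\lambda$ for $c$ small and $\lambda$ large. Hence $\operatorname{vol}(W_\lambda)\geq c\lambda^{-2A(v)/\kappa}$, and
\begin{equation}\label{eq:below}
|I(\tau,t)|\geq c\lambda^{-2A(v)/\kappa}\quad\text{on }S_\lambda.
\end{equation}

\subsubsection*{Step 4: End of the proof}
The measure of $S_\lambda$ for $d\tau\,dt/|\tau|^2$ is a constant times $\lambda^{-2/m}$. Comparing \eqref{eq:above} and \eqref{eq:below}, we find
\[
\al_P(f)\leq\frac{A(v)}{\kappa}+\frac1{2m}.
\]
The integer $m$ can be taken arbitrarily large, which concludes the proof.
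\end{proof}

\subsection{Members of decomposable ideals}

\begin{cor}\label{cor:upper}
If $\fc$ is decomposable at $P$, then $\al_P(f)\leq\lct_P(\fc)$ for every nonzero $f$ in the integral closure of $\fc$.
\end{cor}

\begin{proof}
Let $g_ih_i$ be nonzero products as in the definition. Integral dependence gives $|f|\leq C\max_i|g_ih_i|$ near $P$. For $v\in\Val_P$, set
\[
p_i=\frac{v(g_ih_i)}{v(g_i)},\qquad q_i=\frac{v(g_ih_i)}{v(h_i)}.
\]
These are greater than $1$, since $v(g_i)$ and $v(h_i)$ are positive, and they satisfy $1/p_i+1/q_i=1$. Therefore $|g_ih_i|\leq\max\{|g_i|^{p_i},|h_i|^{q_i}\}$. Proposition~\ref{prop:upper}, applied to all the $g_i$ and $h_i$, yields
\[
\al_P(f)\leq\frac{A(v)}{\min_iv(g_ih_i)}=\frac{A(v)}{v(\fc)}.
\]
It remains to take the infimum over $v$.
\end{proof}

The opposite inequality is known for general members of any ideal \cite[Prop.\,3.1]{CKM}. We recall the argument for transverse members.

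\begin{cor}\label{cor:equal}
If $\fc$ is decomposable at $P$ and $f\in\fc$ is transverse on a log resolution $\pi$ of $\fc$, then $\al_P(f)=\lct_P(\fc)$.
\end{cor}

\begin{proof}
By Corollary~\ref{cor:upper}, it suffices to show $\al_P(f)\geq\lct_P(\fc)$. Transversality gives $\lct_P(f)=\min\{1,\lct_P(\fc)\}$. If $V(\fc)$ contains a divisor through $P$, then $\lct_P(\fc)\leq1$, so that $\al_P(f)\geq\lct_P(f)=\lct_P(\fc)$.

Otherwise, after shrinking $X$, the components of $D$ are exactly the exceptional divisors of $\pi$. Then $f$ is reduced, $\widetilde Z$ is its strict transform, and $\pi$ is a log resolution of $f$ with $\gamma_P(\pi)=\lct_P(\fc)$. We conclude by \eqref{eq:Lichtin}.
\end{proof}

\begin{remark}
Decomposability cannot be weakened to $\fc\subset\fm_P^2$. As noted in \cite{Mu26}, if $f\in\fm_P^2$ has $\al_P(f)>1$, then the threshold of $(f)+\fm_P^d$ tends to $1$ as $d\to\infty$.
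\end{remark}

\section{Proof of Theorem \ref{thm:ci}}\label{sec:ci}

On $X\times(\Aff^r\smallsetminus\{0\})$, consider the ideal $\fb=\sum_iy_i\fc_i$. It is decomposable at every point $(P,y)$, since a product $gh$ attached to $\fc_i$ gives the product $(y_ig)h$. The function $\sum_iy_if_i$ is a general member of $\fb$, hence is transverse on a fixed log resolution of $\fb$. By (M3) and Corollary~\ref{cor:equal},
\begin{equation}\label{eq:lctb}
\al_P(Z)=\min_{y\neq0}\lct_{(P,y)}(\fb).
\end{equation}

Let $v\in\Val_P$, and let $b\in\QQ_{\geq0}^r$ have at least one zero coordinate. Denote by $v_b$ the monomial extension of $v$ with $v_b(y_i)=b_i$. Its centre meets $\{P\}\times(\Aff^r\smallsetminus\{0\})$, and
\begin{equation}\label{eq:ratio}
\frac{A(v_b)}{v_b(\fb)}=\frac{A(v)+\sum_ib_i}{\min_i\{b_i+v(\fc_i)\}}.
\end{equation}
Thus \eqref{eq:lctb} is at most the infimum of these ratios.

For the converse, take a log resolution $\pi:Y\to X$ of $\fm_P\fc_1\cdots\fc_r$, and a point $(Q,y)$ with $\pi(Q)=P$ and $y\neq0$. Near this point, the pullback of $\fb$ and the Jacobian of $\pi$ are monomial. The variables involved are the equations of the components of the resolution divisor through $Q$, and the $y_i$ which vanish at $y$. The local threshold is therefore computed by monomial valuations in these variables, by means of a toric resolution (cf.\ \cite[\S9.3.C]{La}). By continuity, it is the infimum over positive rational weights. Since $Q$ lies on a component of the divisor $\pi^{-1}(P)$, such valuations are of the form $v_b$. So \eqref{eq:lctb} equals the infimum of \eqref{eq:ratio}.

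We now fix $v$, write $N_i=v(\fc_i)$, and minimize over $b$. The denominator $M$ of \eqref{eq:ratio} satisfies $\min_iN_i\leq M\leq\max_iN_i$, because some $b_i$ is zero. For such an $M$, the best choice is $b_i=\max\{0,M-N_i\}$, and it has a zero coordinate. The resulting ratio
\[
\frac{A(v)+\sum_i\max\{0,M-N_i\}}{M}
\]
is an affine function of $1/M$ between consecutive values $N_i$. Its minimum is thus attained at some $M=N_k$, and this gives the formula of the theorem.\qed

\section{Proof of Theorem \ref{thm:res}}\label{sec:arcs}

Part (1) is contained in Corollary~\ref{cor:equal} and its proof. For part (2), we compute one invariant of $f$ on two different resolutions.

\subsection{The motivic zeta function}\label{subsec:zeta}
Let $\mu$ be the motivic measure on the arcs of $X$ with origin $P$, normalized to have total mass $\LL^{-n}$. We specialize it by the weight polynomial, so that it takes values in $\mathbb F=\QQ(\LL^{1/2})$, where $\LL$ is the class of the affine line. We write $\deg$ for the degree in $\LL$. The class of a nonempty variety has degree equal to its dimension, and a positive leading coefficient.

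For reduced $f$, we set
\[
V_m=\mu\{\ord f\geq m\},\qquad Z(T)=\sum_{m\geq0}(V_m-V_{m+1})T^m.
\]
The \emph{non-trivial poles} of $Z$ are the poles of $(1-\LL^{-1}T)Z(T)$. Following the substitution $T=\LL^{-s}$, a pole at $T=\zeta\LL^{\sigma}$, with $\zeta$ a root of unity, is said to have real part $-\sigma$. We also set
\[
e_m=V_m-\LL^{-1}V_{m-1},\qquad\mathcal E(T)=\sum_{m\geq2}e_mT^m.
\]
Since $(1-T)\sum_{m\geq0}V_mT^m=V_0-TZ(T)$, the non-trivial poles of $Z$ and the poles of $\mathcal E$ agree away from $T=1$.

Let $\pi:Y\to X$ be any log resolution of $f$, and put $D=\sum_iN_iE_i$. We shrink $X$ so that every $E_i$ meets $\pi^{-1}(P)$. For a vector $k=(k_i)$ of nonnegative integers with support $I$, we write $N(k)=\sum_ik_iN_i$ and $\nu(k)=\sum_ik_i\nu_i$. Let $a_I$ be the class of the set of points of $\pi^{-1}(P)$ lying on $E_i$ exactly for $i\in I$. Let $b_I$ be the class of the intersection of this set with $\widetilde Z$. We set
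\begin{align*}
W_m&=\LL^{-n}\sum_{N(k)\geq m}(\LL-1)^{|I|}\,a_I\,\LL^{-\nu(k)},\\
W'_m&=\LL^{-n}\sum_{N(k)=m-1}(\LL-1)^{|I|}\,(b_I-\LL^{-1}a_I)\,\LL^{-\nu(k)}.
\end{align*}
By the change of variables formula \cite{DL}, $W_m$ is the measure of the set of arcs whose lift has order at least $m$ along $D$. It differs from $\LL^{-n}$ by a finite sum, so it belongs to $\mathbb F$.

\begin{lemma}\label{lem:em}
For $m\geq2$, we have $e_m=W'_m+(1-\LL^{-1})W_m$. In particular, $\mathcal E(T)$ is a rational function whose denominator divides
\[
(1-T)\prod_i(1-\LL^{-\nu_i}T^{N_i}).
\]
\end{lemma}

\begin{proof}
Consider the arcs whose lift has order $k_i$ along each $E_i$, and order at least $j$ along $\widetilde Z$. By the change of variables formula, they have measure $\LL^{-n}(\LL-1)^{|I|}\LL^{-\nu(k)}c_j$, where $c_j=a_I$ for $j\leq0$ and $c_j=b_I\LL^{1-j}$ for $j\geq1$. We have
\[
c_j-\LL^{-1}c_{j-1}=\begin{cases}
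0&\text{if }j\geq2,\\
b_I-\LL^{-1}a_I&\text{if }j=1,\\
(1-\LL^{-1})a_I&\text{if }j\leq0.
\end{cases}
\]
Taking $j=m-N(k)$ and summing over $k$ gives the first assertion. The second follows by summing geometric series.
\end{proof}

\subsection{End of the proof}
Let $\fc=\sum_j\fa_j^{d_j}$, let $f$ be transverse on the log resolution $\pi$ of $\fc$, and set $\alpha=\al_P(f)$. By part (1), $\alpha=\min_i\nu_i/N_i$ on this resolution.

We first claim that
\begin{equation}\label{eq:degW}
\deg W_m=-m\alpha+O(1).
\end{equation}
The upper bound follows from $\nu(k)\geq\alpha N(k)$. For the lower bound, choose $i$ with $\nu_i/N_i=\alpha$ and a point of $E_i\cap\pi^{-1}(P)$. Let $I$ index the exceptional divisors through this point. The vector with $k_i=\lceil m/N_i\rceil$, with $k_j=1$ for the other $j\in I$, and with $k_j=0$ for $j\notin I$, contributes a term of degree $-m\alpha+O(1)$. All nonzero terms of $W_m$ have positive leading coefficient, so there is no cancellation in top degree. This proves the claim.

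Likewise $\deg W'_m\leq-m\alpha+O(1)$. Hence $\deg e_m\to-\infty$, and $T=1$ is not a pole of $\mathcal E$. It is not a pole of $Z$ either, as $\deg V_m\to-\infty$. By Lemma~\ref{lem:em}, all non-trivial poles have real part at most $-\alpha$.

The order along $D$ of the lift of an arc is the order of $\fc$ along the arc, namely $\min_jd_j\ord(\fa_j)$. When finite, it is divisible by one of the $d_j$. If $m$ is divisible by all the $d_j$, this order cannot equal $m-1$, because $d_j\geq2$. So $a_I=b_I=0$ whenever $N(k)=m-1$, and $W'_m=0$. Lemma~\ref{lem:em} and \eqref{eq:degW} give
\begin{equation}\label{eq:dege}
\deg e_m=-m\alpha+O(1)\quad\text{for $m$ divisible by all the }d_j.
\end{equation}

The sequence $(e_m)$ depends only on $f$. Apply Lemma~\ref{lem:em} to an arbitrary log resolution of $f$, with numerical data $(\nu'_i,N'_i)$. Let $N$ be a common multiple of the $N'_i$ and the $d_j$. Partial fraction decomposition gives, for all large integers $\ell$,
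\[
e_{N\ell}=\sum_\sigma q_\sigma(\ell)\,\LL^{-\sigma N\ell},\qquad q_\sigma\in\mathbb F[\ell].
\]
Here $\sigma$ runs through the distinct ratios $\nu'_i/N'_i$, and $q_\sigma$ can be nonzero only if $\mathcal E$ has a pole with real part $-\sigma$.

If $q_\sigma\neq0$, then $\deg q_\sigma(\ell)$ is constant for large $\ell$. Therefore $\deg e_{N\ell}=-\sigma_0N\ell+O(1)$, where $\sigma_0$ is the least $\sigma$ with $q_\sigma\neq0$. By \eqref{eq:dege}, such a $\sigma_0$ exists and equals $\alpha$. Thus $\alpha$ is one of the ratios $\nu'_i/N'_i$, and $-\alpha$ is the real part of a non-trivial pole.\qed

\end{document}
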